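\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,times}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\f}{\varphi_{\lambda}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Nctot}{N_{c,tot}}
\DeclareMathOperator{\var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\title{\textbf{Detection of Poissonian interactions:\\
an elementary proof of the power bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.78\textwidth}
\noindent\textbf{Abstract:}
Sansonnet and Tuleau-Malot introduced a wavelet test to decide whether one point process acts on another through a reproduction function $h$. They bounded its second kind error and its uniform separation rate over weak Besov bodies. We give a short, self-contained proof of their three theorems. The random critical value is bounded through a conditional Laplace transform, evaluated at a point chosen according to the alternative, and Jensen's inequality removes the conditioning. No exponential inequality for $U$-statistics and no maximal inequality is needed. The constants are explicit and the remainder terms of the original conditions disappear.
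\end{minipage}
\end{center}

\section{Introduction}

When two neurons are recorded together, one wants to know whether the spikes of the first favor spikes of the second at certain delays. The same question is asked about two motifs along a genome. Sansonnet and Tuleau-Malot \cite{STM} study it in the following model. The \emph{parents} $\bU=(U_1,\ldots,U_n)$ are independent and uniform on $[0;T]$. Given $\bU$, the \emph{children} form a Poisson process $N_c$ on $I=[-1;T+1]$ with intensity
\begin{equation}\label{model}
\tilde\lambda_c(x)=\mu_c+\sum_{i=1}^n h(x-U_i),
\end{equation}
where $\mu_c>0$ and $h\geq0$. The problem is to test $\mathcal H_0$: ``$h=0$'' against $\mathcal H_1$: ``$h\neq0$''.

The procedure of \cite{STM} estimates the Haar coefficients of $h$ as in Sansonnet \cite{San}, compares each estimate with a conditional quantile, and aggregates these tests as in Fromont \emph{et al.}\ \cite{FLRB11,FLRB13}. Three theorems are stated in \cite{STM}: a power bound for the single tests, a power bound for the multiple test, and the resulting separation rate $(\ln n/n)^{\gamma/(1+2\gamma)}$ over weak Besov bodies.

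The difficulty is that the critical values are random. The usual approach, used in \cite{FLRB13,STM}, is to control separately the fluctuations of the statistic and the size of the critical value, and we follow it. Second moments suffice for the latter if a factor $\alpha^{-1/2}$ is acceptable, where $\alpha$ is the level; this is the two moments method of Kim \emph{et al.}\ \cite{KBW}, refined in \cite{DDM}. Here the levels decrease geometrically with the resolution, so that a logarithmic dependence on $\alpha$ is required. For permutation tests, Albert \cite{Alb} and Kim \emph{et al.}\ \cite{KBW} obtain it from conditional concentration inequalities. In \cite{STM}, the authors apply Bernstein's inequality given the parents, which leaves two random quantities to be bounded. The first is a variance, treated by Hoeffding's decomposition and the exponential inequality for $U$-statistics of \cite{HRB}. The second is a supremum norm, treated by a maximal inequality for Vapnik--Chervonenkis classes \cite{Mas}. The variance of the statistic itself relies on \cite{San}. We know of no other proof of these theorems.

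Our proof never introduces these two quantities. It rests on two observations.
\begin{itemize}
\item Chernoff's bound controls the critical value by a conditional log-Laplace transform. By Jensen's inequality, the mean of this transform is controlled by the Laplace transform of a sum of $n$ independent bounded variables.
\item One value of the Laplace parameter is enough, and it may depend on the alternative. A coefficient of $h$ at level $j$ is at most $\|h\|_\infty2^{-j/2}$, so whenever it is large enough to be detected, this value lies in the range where the transform is sub-Gaussian.
\end{itemize}
The tools are classical: see \cite[Chapter 2]{Mas} for Chernoff's method, and \cite{DJKP} for the use of a Gaussian regime at moderate resolutions in wavelet thresholding. Our contribution is the shortcut they provide here. We also give a direct proof of the variance bound, so that no result of \cite{STM} or \cite{San} is used.

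Section 2 recalls the tests and Section 3 states the results. Section 4 contains concluding comments, and all the proofs are in Section 5.

\section{Description of the testing procedure}

We keep the setting of \cite{STM}. The function $h$ satisfies $\|h\|_1\leq R_1$ and $\|h\|_\infty\leq R_\infty$. It vanishes outside a fixed, known interval $[-A;A]$ lying strictly inside $[-1;1]$, which can always be arranged by rescaling time. We write $\P_h$ and $\E_h$ for the joint law of $(\bU,N_c)$ and its expectation. The letter $U$ denotes a generic uniform variable on $[0;T]$.

Let $\psi=\1_{]\frac12;1]}-\1_{[0;\frac12]}$ and
\[
\Gamma=\{(j,k): j\geq0,\ k\in\mathcal K_j\},\qquad \mathcal K_j=\{-2^j,\ldots,2^j-1\}.
\]
For $\lambda=(j,k)\in\Gamma$, put $\f(x)=2^{j/2}\psi(2^jx-k)$ and $\beta_\lambda=\int h\f$. The function $\f$ is supported in $[-1;1]$, and
\[
\int\f=0,\qquad \|\f\|_1=2^{-j/2},\qquad \|\f\|_2=1,\qquad \|\f\|_\infty=2^{j/2}.
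\]
In particular,
\begin{equation}\label{coef}
|\beta_\lambda|\leq R_\infty2^{-j/2}.
\end{equation}
The coefficient $\beta_\lambda$ is estimated by
\[
\hat\beta_\lambda=\frac1n\int_I S_\lambda\,dN_c,
\qquad\text{where}\quad
S_\lambda(x)=\sum_{i=1}^n\f(x-U_i)-(n-1)\,\E\f(x-U).
\]

\subsection{The single testing procedures}

Let $\Nctot$ be the number of children, and let $V_1,V_2,\ldots$ be independent uniform variables on $I$, independent of the data. Set
\[
\hat T_\lambda=|\hat\beta_\lambda|,\qquad
\hat T^0_\lambda=\frac1n\Bigg|\sum_{r=1}^{\Nctot}S_\lambda(V_r)\Bigg|.
\]
Under $\mathcal H_0$, these two variables have the same law given $(\bU,\Nctot)$. The critical value at level $a>0$ is the conditional quantile
\[
q_\lambda(a)=\inf\big\{t\geq0:\ \P(\hat T^0_\lambda>t\mid\bU,\Nctot)\leq a\big\},
\]
which is a nonincreasing function of $a$. For $\alpha\in\,]0;1[$, the single test is $\Phi_{\lambda,\alpha}=\1_{\hat T_\lambda>q_\lambda(\alpha)}$.

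\subsection{The multiple testing procedure}

Let $(w_\lambda)_{\lambda\in\Gamma}$ be positive weights with $\sum_\lambda e^{-w_\lambda}\leq1$, and let
\[
u_\alpha=\sup\Big\{u>0:\ \P\big(\exists\lambda\in\Gamma,\ \hat T^0_\lambda>q_\lambda(ue^{-w_\lambda})\mid\bU,\Nctot\big)\leq\alpha\Big\}.
\]
The multiple test $\Phi_\alpha$ equals $1$ if $\hat T_\lambda>q_\lambda(u_\alpha e^{-w_\lambda})$ for some $\lambda\in\Gamma$, and $0$ otherwise. For $u=\alpha$, the probability in the definition of $u_\alpha$ is at most $\sum_\lambda\alpha e^{-w_\lambda}\leq\alpha$. Hence $u_\alpha\geq\alpha$, and
\begin{equation}\label{domination}
\Phi_\alpha\geq\Phi_{\lambda,\alpha e^{-w_\lambda}}\qquad\text{for every }\lambda\in\Gamma.
\end{equation}
This is the only property of $\Phi_\alpha$ that we use. The first kind error is the subject of \cite[Proposition 2]{STM} and plays no role below.

\section{Main theoretical results}

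Theorems 1, 2 and 3 correspond to the theorems with the same numbers in \cite{STM}. Throughout, $\alpha,\beta\in\,]0;1[$ and
\[
c=2\mu_c+R_\infty+R_1+2R_1^2,\qquad
Q_{j,n,T}=\frac1n+\frac1T+\frac{2^{-j}n}{T^2}.
\]

\subsection{Probability of second kind error}

We begin with the single tests. There is no restriction on $n\geq1$, $T>0$, $j$ or $\alpha$.

\begin{thm}\label{single}
For every $\lambda=(j,k)\in\Gamma$,
\begin{equation}\label{main}
\beta_\lambda^2\;\P_h(\Phi_{\lambda,\alpha}=0)\leq 4c\,Q_{j,n,T}+48c\ln(2/\alpha)\Big(\frac1n+\frac1T\Big).
\end{equation}
In particular, with $\zeta=2c$ and $\kappa=\sqrt{48c/\beta}$, we have $\P_h(\Phi_{\lambda,\alpha}=0)\leq\beta$ whenever
\begin{equation}\label{cond1}
|\beta_\lambda|>\sqrt{\frac{2\zeta}{\beta}Q_{j,n,T}}+\kappa\sqrt{\ln(2/\alpha)}\Big(\frac1{\sqrt n}+\frac1{\sqrt T}\Big).
\end{equation}
\end{thm}

The condition in \cite{STM} is (\ref{cond1}) with the nonnegative quantity
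\[
\kappa\bigg\{\sqrt{\ln(2/\alpha)}\,\frac{2^{-j/2}\sqrt n}{T}+\ln(2/\alpha)\Big(\frac{\sqrt j}{n}+\frac{j2^{j/2}}{n^{3/2}}+\frac{2^{-j/2}}{nT}\Big)\bigg\}
\]
added to its right hand side. It therefore implies (\ref{cond1}).

We turn to the multiple test. For $L\subset\Gamma$, write $h_L=\sum_{\lambda\in L}\beta_\lambda\f$ and let $D_L$ be the cardinality of $L$.

\begin{thm}\label{multi}
Let $C_1=6c\,(1+12\ln(2/\alpha))/\beta$ and $C_2=72c/\beta$. If some finite set $L\subset\Gamma$ satisfies
\begin{equation}\label{cond2}
\|h_L\|_2^2>\Big(C_1D_L+C_2\sum_{\lambda\in L}w_\lambda\Big)\Big[\frac1n+\frac n{T^2}\Big],
\end{equation}
then $\P_h(\Phi_\alpha=0)\leq\beta$.
\end{thm}

The condition in \cite{STM} has one more nonnegative term on the right, with three constants $C_3$, $C_4$, $C_5$. Theorem \ref{multi} shows that they can be taken equal to zero.

\subsection{Uniform separation rates}

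The uniform separation rate \cite{Bar} of $\Phi_\alpha$ over a class $\mathcal S$ is
\[
\rho(\Phi_\alpha,\mathcal S,\beta)=\inf\Big\{\rho>0:\ \sup_{h\in\mathcal S,\ \|h\|_2>\rho}\P_h(\Phi_\alpha=0)\leq\beta\Big\}.
\]
Among the functions $h$ allowed in Section 2, we consider the Besov and weak Besov bodies
\begin{align*}
\mathcal B^\delta_{2,\infty}(R)&=\Big\{h:\ \sum_{k\in\mathcal K_j}\beta_{(j,k)}^2\leq R^22^{-2j\delta}\ \text{ for all }j\geq0\Big\},\\
\mathcal W^*_p(R')&=\Big\{h:\ \#\{\lambda\in\Gamma:|\beta_\lambda|>t\}\leq (R'/t)^p\ \text{ for all }t>0\Big\}.
\end{align*}
The weights are those of \cite{STM}:
\begin{equation}\label{weights}
w_{(j,k)}=2\ln(j+1)+\ln(\pi^2/6)+(j+1)\ln2.
\end{equation}

\begin{thm}\label{rate}
Let $\tau,\gamma,R'>0$ and $p=2/(1+2\gamma)$. Assume that $n\geq2$, that $T\geq\tau n$ and that the weights are given by (\ref{weights}). There is a constant $C$, depending only on $\tau,\gamma,R',\alpha,\beta,\mu_c,R_1,R_\infty$, such that every $h\in\mathcal W^*_p(R')$ with
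\[
\|h_\Gamma\|_2>C\Big(\frac{\ln n}{n}\Big)^{\frac{\gamma}{1+2\gamma}}
\]
satisfies $\P_h(\Phi_\alpha=0)\leq\beta$. Consequently, for all $\delta,R>0$,
\[
\rho\big(\Phi_\alpha,\mathcal B^\delta_{2,\infty}(R)\cap\mathcal W^*_p(R'),\beta\big)
\leq\rho\big(\Phi_\alpha,\mathcal W^*_p(R'),\beta\big)
\leq\frac{C}{\sqrt{1-A}}\Big(\frac{\ln n}{n}\Big)^{\frac{\gamma}{1+2\gamma}}.
\]
\end{thm}

This contains Theorem 3 of \cite{STM}, where $T$ is proportional to $n$ and $2\delta>\gamma/(1+2\gamma)$. Since $h$ is bounded, the classical Besov body turns out to be superfluous.

The ratio $\tau$ and the support $[-A;A]$ are fixed features of the model, left implicit in the constant of \cite{STM}. The proof given there identifies $h$ with $h_\Gamma$, and for $\|h_\Gamma\|_2$ our constant does not involve $A$. The factor $(1-A)^{-1/2}$ accounts for the two father wavelet coefficients, which the test does not examine. It is the exact cost of passing from one norm to the other, as $h=\1_{[0;A]}$ shows, and it equals $\sqrt2$ for the scaling $A=1/2$ recommended in \cite{STM}.

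\section{Conclusion}

All three theorems come from inequality (\ref{main}), which needs one second moment and one Laplace transform.

Avoiding $\|S_\lambda\|_\infty$ also removes a difficulty in the original argument. In the arXiv version of \cite{STM}, the proof of Lemma 6.2 bounds $\E\|S_\lambda\|_\infty$ by a constant times $\sqrt j+j2^{j/2}n^{-1/2}+2^{-j/2}T^{-1}$. For $T=n=2^j$ this is of order $\ln n$. However, $\sum_i\f(\cdot-U_i)$ is then a nonzero function whose values are integer multiples of $\sqrt n$, while $(n-1)|\E\f(x-U)|\leq1$. Thus $\|S_\lambda\|_\infty\geq\sqrt n-1$, and that intermediate bound cannot hold as written. The proof below shows that the theorems are unaffected.

\section{Proofs}

\subsection{Proof of Theorem \ref{single}}

Fix $\lambda=(j,k)\in\Gamma$. We use two lemmas, proved in Section \ref{lemmas}. The first is the bound of \cite{San}, extended to $\mu_c>0$ in \cite{STM}, here with an explicit constant.

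\begin{lem}\label{risk}
We have $\E_h\big[(\hat\beta_\lambda-\beta_\lambda)^2\big]\leq c\,Q_{j,n,T}$.
\end{lem}

The second replaces the quantile bound of \cite{STM}.

\begin{lem}\label{quantile}
For every $\theta\in\,]0;2^{-j/2}]$, there is a random variable $Z\geq0$ such that
\[
q_\lambda(\alpha)\leq\frac{\ln(2/\alpha)+Z}{n\theta}
\qquad\text{and}\qquad
\E_h(Z)\leq3c\,n^2\theta^2\Big(\frac1n+\frac1T\Big).
\]
\end{lem}

Write $b=|\beta_\lambda|$ and $\ell=\ln(2/\alpha)$. If $nb^2<4\ell R_\infty$, the right hand side of (\ref{main}) exceeds $b^2$ and there is nothing to prove. Otherwise, take $\theta=4\ell/(nb)$. By (\ref{coef}),
\[
\theta\,2^{j/2}\leq\frac{\theta R_\infty}{b}=\frac{4\ell R_\infty}{nb^2}\leq1,
\]
so Lemma \ref{quantile} applies and gives $q_\lambda(\alpha)\leq(b/4)(1+Z/\ell)$. If $Z\leq\ell$ and $|\hat\beta_\lambda-\beta_\lambda|<b/2$, then $q_\lambda(\alpha)\leq b/2<\hat T_\lambda$ and the test rejects. By Markov's inequality and the two lemmas,
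\[
\P_h(\Phi_{\lambda,\alpha}=0)
\leq\frac{4\,\E_h\big[(\hat\beta_\lambda-\beta_\lambda)^2\big]}{b^2}+\frac{\E_h(Z)}{\ell}
\leq\frac{4c\,Q_{j,n,T}}{b^2}+\frac{48c\,\ell}{b^2}\Big(\frac1n+\frac1T\Big).
\]
This is (\ref{main}). Squaring (\ref{cond1}) shows that, under this condition, the last expression is at most $\beta$. \qed

\subsection{Proof of Theorem \ref{multi}}

Since $\frac2T\leq\frac1n+\frac n{T^2}$, we have $\frac1n+\frac1T\leq Q_{j,n,T}\leq\frac32\big[\frac1n+\frac n{T^2}\big]$. So (\ref{domination}) and (\ref{main}), applied at level $\alpha e^{-w_\lambda}$, give
\[
\beta_\lambda^2\;\P_h(\Phi_\alpha=0)\leq6c\,\big(1+12\ln(2/\alpha)+12w_\lambda\big)\Big[\frac1n+\frac n{T^2}\Big]
=\beta\,(C_1+C_2w_\lambda)\Big[\frac1n+\frac n{T^2}\Big].
\]
Sum over $\lambda\in L$ and use (\ref{cond2}). \qed

\subsection{Proof of Theorem \ref{rate}}

Let $h\in\mathcal W^*_p(R')$ satisfy $\P_h(\Phi_\alpha=0)>\beta$. We show that all its coefficients are small. Put $K=\max\{(C_1+3C_2)(1+\tau^{-2}),R_\infty^2\}$. Theorem \ref{multi} with $L=\{\lambda\}$, the inequality $w_\lambda\leq3(j+1)$ and (\ref{coef}) yield
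\[
\beta_\lambda^2\leq K\min\Big\{\frac{j+1}{n},\,2^{-j}\Big\}\leq s^2,
\qquad\text{where } s^2=\frac{3K\ln n}{n}.
\]
For the second inequality, use the first term of the minimum when $2^j\leq n$, and the second when $2^j>n$. The standard computation for weak Besov bodies (compare \cite[Lemma 2.2]{KP}) now gives
\[
\|h_\Gamma\|_2^2=\int_0^s2t\;\#\{\lambda\in\Gamma:|\beta_\lambda|>t\}\,dt
\leq\frac{2R'^p}{2-p}\,s^{2-p}
=C^2\Big(\frac{\ln n}{n}\Big)^{\frac{2\gamma}{1+2\gamma}},
\]
with $C^2=2R'^p(3K)^{1-p/2}/(2-p)$. This proves the first assertion. The second follows from Parseval's identity and the Cauchy--Schwarz inequality:
\[
\|h\|_2^2=\|h_\Gamma\|_2^2+\Big(\int_{-A}^0h\Big)^2+\Big(\int_0^Ah\Big)^2\leq\|h_\Gamma\|_2^2+A\|h\|_2^2.
\]
\qed

\subsection{Proof of lemmas}\label{lemmas}

Write $\varphi=\f$, $S=S_\lambda$ and $g(x)=\E\varphi(x-U)$. The functions $\varphi(\cdot-U_i)$, $g$ and $S$ are supported in $I$ and have integral zero. Since $U$ has density at most $1/T$,
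\begin{equation}\label{basic}
g(x)^2\leq\E\varphi^2(x-U)\leq\frac1T.
\end{equation}

\subsubsection{Proof of Lemma \ref{risk}}

Let $\xi_i(x)=\varphi(x-U_i)-g(x)$. These variables are centered and independent, with $\E\xi_i(x)^2\leq1/T$ and $\int\E\xi_i^2\leq1$. For each $l$,
\begin{equation}\label{split}
S(x)=\varphi(x-U_l)+\sum_{i\neq l}\xi_i(x).
\end{equation}
Given $\bU$, the Poisson integral $n\hat\beta_\lambda$ has mean $\int S\tilde\lambda_c$ and variance $\int S^2\tilde\lambda_c$ (Campbell's formulas \cite[Section 3.2]{Kin}). By (\ref{model}), (\ref{split}) and $\int S=0$, the mean equals $n\beta_\lambda+\sum_{i\neq l}Y_{il}$, where $Y_{il}=\int\xi_i(x)h(x-U_l)\,dx$ and the sum is over ordered pairs. Therefore
\begin{equation}\label{two}
n^2\,\E_h\big[(\hat\beta_\lambda-\beta_\lambda)^2\big]=\E\int S^2\tilde\lambda_c+\E\Big[\Big(\sum_{i\neq l}Y_{il}\Big)^2\Big].
\end{equation}

For the first term, (\ref{split}) gives $\E[S(x)^2\mid U_l]=\varphi^2(x-U_l)+(n-1)\E\xi_1(x)^2$. Hence $\E\int S^2\leq n$ and $\E\int S(x)^2h(x-U_l)\,dx\leq R_\infty+nR_1/T$. The first term is thus at most $n(\mu_c+R_\infty)+n^2R_1/T$.

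For the second term, $Y_{il}$ is centered given $U_l$. So $\E(Y_{il}Y_{i'l'})=0$ unless $i\in\{i',l'\}$ and $i'\in\{i,l\}$, which leaves two cases.
\begin{itemize}
\item $(i',l')$ is $(i,l)$ or $(l,i)$. There are at most $2n^2$ such terms. By the Cauchy--Schwarz inequality, each is at most
\[
\E Y_{12}^2\leq R_1\,\E\int\xi_1(x)^2h(x-U_2)\,dx\leq\frac{R_1^2}{T}.
\]
\item $i'=i$ and $l'\neq l$. There are at most $n^3$ such terms. With $H(x)=\E h(x-U)\leq R_1/T$, each equals
\[
\E\Big[\Big(\int\xi_1H\Big)^2\Big]=\var\Big(\int\varphi(x-U)H(x)\,dx\Big)\leq\|\varphi\|_1^2\|H\|_\infty^2\leq\frac{2^{-j}R_1^2}{T^2}.
\]
\end{itemize}
Inserting these bounds in (\ref{two}), we get
\[
\E_h\big[(\hat\beta_\lambda-\beta_\lambda)^2\big]\leq\frac{\mu_c+R_\infty}{n}+\frac{R_1+2R_1^2}{T}+R_1^2\,\frac{2^{-j}n}{T^2}\leq c\,Q_{j,n,T}.
\]
\qed

\subsubsection{Proof of Lemma \ref{quantile}}

Define
\[
\Psi(t)=\ln\E\big[e^{tS(V_1)}\mid\bU\big]
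\qquad\text{and}\qquad
Z=\Nctot\,\big(\Psi(\theta)+\Psi(-\theta)\big).
\]
As $\int_IS=0$, Jensen's inequality gives $\Psi\geq0$. Chernoff's bound then reads, for $y\geq0$,
\[
\P(\hat T^0_\lambda>y\mid\bU,\Nctot)
\leq e^{-n\theta y}\big(e^{\Nctot\Psi(\theta)}+e^{\Nctot\Psi(-\theta)}\big)
\leq2e^{Z-n\theta y}.
\]
Taking $y=(\ln(2/\alpha)+Z)/(n\theta)$ proves the bound on $q_\lambda(\alpha)$.

To bound $\E_h(Z)$, fix $x\in I$ and $t=\pm\theta$, so that $|t\varphi|\leq1$. The inequality $e^z\leq1+z+z^2$, valid for $|z|\leq1$, and (\ref{basic}) give $\E e^{t\varphi(x-U)}\leq e^{tg(x)+t^2/T}$. By independence of the parents,
\[
\E e^{tS(x)}=e^{-(n-1)tg(x)}\big(\E e^{t\varphi(x-U)}\big)^n\leq e^{tg(x)+n\theta^2/T}.
\]
Average over the two signs of $t$. Since $\cosh(\theta g(x))\leq e^{\theta^2g(x)^2/2}\leq e^{\theta^2/(2T)}$, we obtain $\E\cosh(\theta S(x))\leq e^{3n\theta^2/(2T)}$ for every $x\in I$. Concavity of the logarithm now yields
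\[
\E\big[\Psi(\theta)+\Psi(-\theta)\big]\leq2\ln\E\cosh\big(\theta S(V_1)\big)\leq\frac{3n\theta^2}{T}.
\]
Finally, $\E_h(\Nctot\mid\bU)=\mu_c(T+2)+n\|h\|_1\leq c\,(T+n)$. Since $\Psi$ is nonnegative and depends only on $\bU$,
\[
\E_h(Z)\leq c\,(T+n)\,\frac{3n\theta^2}{T}=3c\,n^2\theta^2\Big(\frac1n+\frac1T\Big).
\]
\qed

\end{document}
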